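\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prb}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\dTV}{\mathsf{dist}_{\mathsf{TV}}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\cE}{\mathcal{E}}

\title{Counting Runs Under the Parity Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

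\begin{document}
\maketitle

\begin{abstract}
The \emph{parity trace} of a sample is the string obtained by sorting the sample and replacing each
element with its parity. Ferreira Pinto Jr.\ and Harms proved that testing uniformity on $[2n]$
from the parity trace has sample complexity
$\widetilde\Theta\left((n/\epsilon)^{4/5}+\sqrt n/\epsilon^2\right)$. We give a short proof of both
bounds.
\begin{enumerate}
\item In the sublinear regime, it suffices to count the runs in the trace. A telescoping sum shows
that the uniform distribution maximizes the expected count, and the variance is small for every
input.
\item The lower bound follows from a direct $\chi^2$ estimate on the original hard instances.
\end{enumerate}
One further argument, which the main proof does not need, shows that the bound holds with no
logarithmic factors at all.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

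\section{Introduction}

A distribution tester must decide, from random samples, whether an unknown distribution has some
property or is far from having it. Most testers begin by counting how often each element was drawn.
Ferreira Pinto Jr.\ and Harms \cite{FH23} introduced the \emph{parity trace} as a model in which
these counts are hidden, and connected it to sample-based property testing and to trace
reconstruction. Their main technical result determines the cost of testing uniformity in this
model. Its proof is long, and they raise the possibility \cite[Section~1.6]{FH23} of removing the
logarithmic factors, the extra steps of the tester, and much of the length. We do this for the
parity trace.

\subsection{Testing Uniformity under the Parity Trace}

Let $\pi$ be an unknown distribution over $[2n]$. We draw independent samples from $\pi$, sort them,
and show the tester only their parities. For instance, the sample $\{4,1,3,6,3\}$ is seen as $11100$.
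The tester should accept if $\pi$ is uniform and reject if $\pi$ is $\epsilon$-far from uniform in
total variation (TV) distance. The theorem that we reprove is the following.

\begin{theorem}[\cite{FH23}; informal, see Theorems~\ref{thm:upper} and~\ref{thm:lower}]
\label{thm:main}
The sample complexity of testing uniformity on $[2n]$ under the parity trace is
$\widetilde\Theta\left((n/\epsilon)^{4/5}+\sqrt n/\epsilon^2\right)$.
\end{theorem}

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the whole proof. The bounds in \cite{FH23} lose
factors of $\log^{7/5}n$ (upper) and $\log^4 n$ (lower) on the term $(n/\epsilon)^{4/5}$. Our proof
loses neither. One logarithm remains, in the upper bound for $\epsilon=O(n^{-1/4})$, and
Section~\ref{sec:sharp} removes it.

\begin{theorem}[Informal; see Theorems~\ref{thm:lower} and~\ref{thm:sharp}]
\label{thm:main-sharp}
Theorem~\ref{thm:main} holds with $\Theta$ in place of $\widetilde\Theta$.
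\end{theorem}

\paragraph*{Related Work.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original; the later paper
\cite{FH24} develops a different part of \cite{FH23}. From \cite{FH23} we keep the circular trace,
the coupon-collector argument for small $\epsilon$, and the plan of the lower bound: the dominoes,
the fact that two samples from a domino are useless, and the grouping of dominoes into blocks. That
plan draws in turn on \cite{DKN15,DK16}. The sum $\sum_i\tanh(m\pi_i/2)$ that we use also has a
precursor in \cite{FH23}, where it is taken over one parity class and normalizes their
``uniform conjugate''.

Counting runs is the classical two-sample test of Wald and Wolfowitz \cite{WW40}. Diakonikolas, Kane,
and Nikishkin \cite{DKN15} used it to test closeness of structured distributions. They describe the
label of the preceding sample by a function $f$ that obeys a differential equation, and then
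integrate $ff'$. The telescoping sum in Lemma~\ref{lem:mean} is a discrete, cyclic version of their
step. What we add is an inequality that is \emph{exact} at the uniform distribution. Their null
hypothesis gives independent fair bits, so they can afford to lose constant factors. Ours already
has $\Theta(m^3/n^2)$ fewer runs than fair bits would, for sample size $m\le n$, and we must detect
an $\epsilon^2$ fraction of this deficit. Our inequality resembles the chessboard estimates for
striped states in statistical mechanics \cite{GLL09}, which we do not use.

\subsection{Proof Overview}

\paragraph*{Upper bound.}
Join the ends of the trace, and let $\bm R$ count the places where the symbol changes. For a sample
of size $\Poi(m)$ we show that
\[
  \Ex{\bm R}\le(1-e^{-m})\sum_{i=1}^{2n}\tanh(m\pi_i/2)\,,
\]
with equality when $\pi$ is uniform. The right side treats each element separately, and $\tanh$ is
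concave. So for $m\le 2n$, being $\epsilon$-far from uniform lowers the mean by
$\Omega(\epsilon^2m^3/n^2)$. One extra sample changes $\bm R$ by at most $2$, so the standard
deviation is $O(\sqrt m)$. The first quantity beats the second at $m=\Theta((n/\epsilon)^{4/5})$.

The tester of \cite{FH23} counts \emph{pairs} of symbols within runs, and one sample can change that
count greatly. Their analysis therefore needs separate tests for bias and for concentration, a
structural lemma about intervals, an approximate uniform conjugate built from a Markov process, and
a two-part variance calculation. None of these is needed for $\bm R$.

\paragraph*{Lower bound.}
Consider a block of $r\approx n/m$ dominoes that receives $\ell$ samples. Its YES and NO traces are
within $O(3^\ell\epsilon^2/r^2)$ in $\ell_1$ distance, and each possible YES trace has probability at
least $(2\ell)^{-\ell}$. The Poisson weight of $\ell$ contains a factor $1/\ell!$, which pays for
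$\ell^\ell$. Hence the block has $\chi^2$-divergence $O(\epsilon^4/r^4)$, and the $O(m)$ blocks
together contribute $O(\epsilon^4m^5/n^4)$. This replaces the enumeration of partial fingerprints in
\cite{FH23}, and avoids their cutoff at $\ell=O(\log n)$.

\subsection{Discussion \& Open Problems}

Our upper bound relies on the promise that $\pi$ is supported within $[2n]$. It does not address
testing uniformity without that promise, or testing support size, both of which are considered in
\cite{FH23}. We also leave open whether a similar statistic removes the logarithmic factors in the
confused collector model of \cite{FH23,FH24}.

\section{Preliminaries}

\subsection{Notation}

We write $N:=2n$, call the elements of $[N]$ \emph{cells}, and let $\mu$ be the uniform distribution
on them. A distribution $\pi$ is \emph{$\epsilon$-far} if $\dTV(\pi,\mu)>\epsilon$. Cell indices are
taken modulo $N$; since $N$ is even, parities alternate all the way around the cycle. A cell is
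\emph{occupied} if it appears in the sample, and \emph{empty} otherwise. Random variables are in
bold, and $x_+:=\max\{x,0\}$.

\subsection{Parity Trace: Definitions \& Poissonization}

\begin{definition}
The \emph{trace} of a sample containing $A_i$ copies of each cell $i$ is the string
$1^{A_1}0^{A_2}\cdots1^{A_{N-1}}0^{A_N}$. A \emph{tester with success probability $\alpha$} sees the
trace of a fixed number of independent samples from $\pi$. It accepts with probability at least
$\alpha$ if $\pi=\mu$, and rejects with probability at least $\alpha$ if $\pi$ is $\epsilon$-far. By
default $\alpha=2/3$.
\end{definition}

A \emph{Poissonized} sample with parameter $m$ has size $\Poi(m)$, so that its counts
$\bm A_i\sim\Poi(m\pi_i)$ are independent. We move between the two settings as follows.

\begin{fact}
\label{fact:poisson}
\begin{enumerate}
\item A Poissonized tester with parameter $m$ and error at most $1/10$ yields a tester with
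$\lceil10m\rceil$ samples.
\item Suppose a tester with $k\ge1$ samples has success probability $51/100$. Then, with parameter
$m=4k$, the Poissonized trace of $\mu$ has TV distance at least $1/100$ from the Poissonized trace of
any randomly chosen $\epsilon$-far distribution.
\end{enumerate}
\end{fact}
\begin{proof}
A uniformly random subsequence of length $k$ of a longer trace is distributed as a trace of $k$
samples. So either kind of tester can simulate the other whenever its own trace is long enough. For
the first part, $\Prb{\Poi(m)>10m}\le1/10$ by Markov's inequality. For the second,
$\Prb{\Poi(4k)<k}\le4/9$ by Chebyshev's inequality. Rejecting in that event leaves a gap of at least
$\frac59\cdot\frac2{100}$ between the acceptance probabilities.
\end{proof}

\subsection{Standard Inequalities}

\begin{fact}[Poisson Poincar\'e inequality; see \cite{LP11}]
\label{fact:poincare}
Let $\bm A$ be a vector of independent variables $\bm A_i\sim\Poi(\lambda_i)$, and let $e_i$ be the
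$i$-th unit vector. If $f(\bm A)$ is square-integrable, then
\[
  \Var{f(\bm A)}\le\sum_i\lambda_i\,\Ex{\big(f(\bm A+e_i)-f(\bm A)\big)^2}\,.
\]
\end{fact}

For distributions $P,Q$, let $\chi^2(Q\|P):=\sum_T(Q(T)-P(T))^2/P(T)$. We use three textbook
properties: $4\,\dTV(P,Q)^2\le\chi^2(Q\|P)$; applying a function to the outcome cannot increase
$\chi^2$; and $1+\chi^2$ is multiplicative over product distributions.

\section{Testing Uniformity in the Parity Trace Model}
\label{sec:upper}

\begin{theorem}[Upper bound of Theorem~\ref{thm:main}]
\label{thm:upper}
Let $n\ge1$ and $0<\epsilon<1$. There is a tester using $O((N/\epsilon)^{4/5})$ samples if
$N\epsilon^4\ge11^5$, and a tester using
$O(\sqrt N/\epsilon^2+N\log N)=\widetilde O(\sqrt N/\epsilon^2)$ samples otherwise.
\end{theorem}

For a binary string $T$ of length $\ell$, let $\alt(T)$ be the number of $j\in[\ell]$ with
$T_j\ne T_{j-1}$, where $T_0:=T_\ell$. The empty string has $\alt=0$. Our statistic is
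$\bm R:=\alt(\bm T)$, where $\bm T$ is the Poissonized trace, and we compare it to the baseline
\[
  \beta_m:=(1-e^{-m})\,N\tanh\left(\frac m{2N}\right).
\]

\begin{algorithm}[H]
\caption{Uniformity tester for $N\epsilon^4\ge11^5$.}
\label{alg:runs}
\begin{algorithmic}[1]
\State Set $m\gets11(N/\epsilon)^{4/5}$ and $\tau\gets\epsilon^2m^3/(60N^2)$.
\State Receive the trace $T$ of $\Poi(m)$ samples.
\State \textbf{Accept} if $\alt(T)>\beta_m-\tau$, and \textbf{reject} otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{The Small \texorpdfstring{$\epsilon$}{Epsilon} Case}

If $N\epsilon^4<11^5$ then $N=O(\sqrt N/\epsilon^2)$, so we can afford to see every cell, as in
\cite{FH23}. We use the standard uniformity tester \cite{VV17,DGPP19}: for an absolute constant $C$,
given the counts $A_1,\dotsc,A_N$ of at least $C\sqrt N/\epsilon^2$ samples, it distinguishes $\mu$
from the $\epsilon$-far distributions with error at most $1/4$.

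Take $\lceil C\sqrt N/\epsilon^2+N\ln(20N)\rceil$ samples. If the trace has $N$ runs, then every cell
is occupied and the run lengths are the counts, so we run the standard tester. Otherwise we reject.
These extra rejections cannot hurt soundness. Under $\mu$ they have probability at most
$Ne^{-\ln(20N)}=1/20$, so the total error is below $1/3$. This proves the second case of
Theorem~\ref{thm:upper}.

\subsection{Expected Value of the Test Statistic}

The next lemma is the main step of the upper bound.

\begin{lemma}
\label{lem:mean}
For every $m>0$ and every distribution $\pi$ over $[N]$,
\[
  \Ex{\bm R}\le(1-e^{-m})\sum_{i=1}^N\tanh(m\pi_i/2)\,.
\]
If $\pi=\mu$ then equality holds, so $\Ex{\bm R}=\beta_m$.
\end{lemma}
\begin{proof}
Cell $i$ is empty with probability $z_i:=e^{-m\pi_i}$, and the sample is nonempty with probability
$c:=1-e^{-m}$. Put $t_i:=\frac{1-z_i}{1+z_i}=\tanh(m\pi_i/2)$.

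Scan the cells $i-1,i-2,\dotsc$ once around the cycle, ending with $i$. Let $\cE_i$ be the event that
we meet an occupied cell and that the first one has the opposite parity to $i$. Let
$x_i:=\Prb{\cE_i}$. The event $\cE_i$ does not depend on $\bm A_i$, because cell $i$ comes last and
has the wrong parity. The symbol changes on entering cell $i$ exactly when $i$ is occupied and
$\cE_i$ holds. Hence
\[
  \Ex{\bm R}=\sum_i r_i\,,\qquad\text{where } r_i:=(1-z_i)x_i\,.
\]
The sample is nonempty if and only if one of two disjoint events occurs: either $\cE_{i+1}$ holds, or
cell $i$ is empty and $\cE_i$ holds. Therefore $x_{i+1}+z_ix_i=c$. Writing $d_i:=x_{i+1}-x_i$, this
gives two expressions for $r_i$:
\[
  r_i=x_{i+1}+x_i-c\qquad\text{and}\qquad r_i=t_i(c-d_i)\,.
\]
By the first, $r_id_i=(x_{i+1}^2-cx_{i+1})-(x_i^2-cx_i)$, which sums to zero around the cycle. By the
second,
\[
  c\sum_ir_i=\sum_ir_i(c+d_i)=\sum_it_i(c^2-d_i^2)\le c^2\sum_it_i\,.
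\]
Dividing by $c$ gives the inequality. If $\pi=\mu$, the $x_i$ are equal by rotational symmetry, so
every $d_i$ is zero.
\end{proof}

It remains to quantify the concavity of $\phi(x):=\tanh(x/2)$ on $[0,\infty)$. For $a>0$, let
\[
  g_a(x):=\phi(a)+\phi'(a)(x-a)-\phi(x)\ge0
\]
be the gap between $\phi$ and its tangent at $a$.

\begin{lemma}[Separation]
\label{lem:separation}
Let $1\le m\le N$, $a:=m/N$, and $\Delta:=\sum_ig_a(m\pi_i)$. Then
$\Ex{\bm R}\le\beta_m-\frac35\Delta$. If $\pi$ is $\epsilon$-far, then
$\Delta\ge\epsilon^2m^3/(18N^2)$.
\end{lemma}
\begin{proof}
The linear terms in $\Delta$ sum to zero, so $\Delta=N\phi(a)-\sum_i\phi(m\pi_i)$. The first claim
now follows from Lemma~\ref{lem:mean} and $1-e^{-m}\ge3/5$. For $0\le y\le1$,
\[
  -\phi''(y)=\frac{\tanh(y/2)}{2\cosh^2(y/2)}\ge\frac{y\tanh(1/2)}{2\cosh^2(1/2)}\ge\frac y6\,.
\]
So for $0\le x\le a$, Taylor's formula gives
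\[
  g_a(x)\ge\int_x^a(y-x)\,\frac y6\,dy=\frac{(a-x)^2(2a+x)}{36}\ge\frac{a(a-x)^2}{18}\,.
\]
Finally, $\sum_i(a-m\pi_i)_+=m\cdot\dTV(\pi,\mu)>m\epsilon$. By Cauchy--Schwarz,
\[
  \Delta\ge\frac a{18}\sum_i(a-m\pi_i)_+^2\ge\frac a{18}\cdot\frac{m^2\epsilon^2}N
  =\frac{\epsilon^2m^3}{18N^2}\,.\qedhere
\]
\end{proof}

\subsection{Concentration of the Test Statistic}

\begin{lemma}
\label{lem:variance}
For every $m>0$ and every $\pi$, we have $\Var{\bm R}\le4m$.
\end{lemma}
\begin{proof}
Inserting a symbol into a string raises $\alt$ by $2$ if both of its cyclic neighbors differ from it,
and otherwise leaves $\alt$ unchanged. Fact~\ref{fact:poincare} gives
$\Var{\bm R}\le\sum_i4m\pi_i=4m$.
\end{proof}

\subsection{Correctness of the Tester for Large \texorpdfstring{$\epsilon$}{Epsilon}}

\begin{proof}[Proof of the first case of Theorem~\ref{thm:upper}]
The assumption $N\epsilon^4\ge11^5$ says that Algorithm~\ref{alg:runs} has $m\le N$. If $\pi=\mu$
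then $\Ex{\bm R}=\beta_m$ by Lemma~\ref{lem:mean}. If $\pi$ is $\epsilon$-far then
$\Ex{\bm R}\le\beta_m-2\tau$ by Lemma~\ref{lem:separation}. In either case, an error requires
$|\bm R-\Ex{\bm R}|\ge\tau$. By Lemma~\ref{lem:variance} and Chebyshev's inequality, this has
probability at most
\[
  \frac{4m}{\tau^2}=\frac{14400\,N^4}{\epsilon^4m^5}=\frac{14400}{11^5}<\frac1{10}\,.
\]
Now apply Fact~\ref{fact:poisson}.
\end{proof}

\section{Lower Bound for Testing Uniformity in the Parity Trace Model}
\label{sec:lower}

\begin{theorem}[Lower bound of Theorems~\ref{thm:main} and~\ref{thm:main-sharp}]
\label{thm:lower}
Let $n\ge2$ and $0<\epsilon<\lfloor n/2\rfloor/N$. Every tester with success probability $51/100$
uses $\Omega\left((n/\epsilon)^{4/5}+\sqrt n/\epsilon^2\right)$ samples. This remains true under the
promise that every even cell has mass $1/N$.
\end{theorem}

For even $n$ the range is $\epsilon<1/4$, as for the construction in \cite{FH23}, and it always
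includes $\epsilon<1/6$. Remark~\ref{rem:large} treats larger constant distances.

\subsection{Construction of YES and NO Distributions}

Let $h:=\lfloor n/2\rfloor$ and $\delta:=\min\{1,7\epsilon\}$. Split the first $4h$ cells into $h$
consecutive groups of four, called \emph{dominoes}. In the YES case the input is $\mu$. In the NO
case, each domino draws an independent uniform sign $\bm\sigma\in\{\pm1\}$ and receives the masses
\[
  \frac1N\,\big(1+\bm\sigma\delta,\ 1,\ 1-\bm\sigma\delta,\ 1\big)\,.
\]
If $n$ is odd, the last two cells keep mass $1/N$; they behave identically in both cases, and we
ignore them. Every NO input is at distance $\delta h/N>\epsilon$ from $\mu$, using $h/N\ge1/6$.

We work with Poissonized samples with parameter $m$. The \emph{subtrace} of a range of cells is the
part of the trace that comes from those cells. In both cases, different dominoes have independent
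counts, and the trace is the concatenation of their subtraces. Each domino has mass $4/N$, whatever
its sign.

\subsection{YES and NO Dominoes Behave Similarly}

Let $\eta(d)$ be the $\ell_1$ distance between the YES and NO distributions of a domino's subtrace,
conditioned on the domino receiving $d$ samples.

\begin{lemma}
\label{lem:domino}
We have $\eta(d)=0$ for $d\le2$, and $\eta(d)\le2^d\delta^2$ for all $d$.
\end{lemma}
\begin{proof}
Consider a sequence of $d$ samples from the domino, with $x$ in its first cell and $y$ in its third.
The ratio of its NO probability to its YES probability is
\[
  L=\tfrac12(1+\delta)^x(1-\delta)^y+\tfrac12(1-\delta)^x(1+\delta)^y\,.
\]
This is an even polynomial in $\delta$ with constant term $1$, and the absolute values of its
coefficients sum to at most $2^d$. So $|L-1|\le2^d\delta^2$, which proves the second claim. Moreover,
$L=1$ when $x+y\le1$, so a subtrace with at most one $1$ is equally likely in the two cases. For
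$d\le2$ the only other subtrace is $11$, and its probability must then agree as well.
\end{proof}

\subsection{Divergence Bound}

\begin{lemma}
\label{lem:block}
Consider a block of $r$ consecutive dominoes whose expected number of samples is $\rho\le1/100$. Let
$P$ and $Q$ be the YES and NO distributions of its subtrace. Then $\chi^2(Q\|P)\le\delta^4/r^4$.
\end{lemma}
\begin{proof}
The subtrace has length $\Poi(\rho)$ in both cases. Let $P_\ell$ and $Q_\ell$ be its distributions
conditioned on length $\ell\ge1$. We need two estimates.

First, we bound the $\ell_1$ distance. Each of the $\ell$ samples falls in a uniformly random domino,
independently of the signs. Given the numbers $\bm d_1,\dotsc,\bm d_r$ of samples in the dominoes,
their subtraces are independent. Since $\ell_1$ distance is subadditive over products,
Lemma~\ref{lem:domino} gives
\begin{equation}
\label{eq:l1}
  \|Q_\ell-P_\ell\|_1\le\sum_{j=1}^r\Ex{\eta(\bm d_j)}
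  \le r\sum_{d\ge3}\binom\ell d r^{-d}\,2^d\delta^2\le\frac{3^\ell\delta^2}{r^2}\,.
\end{equation}

Second, we claim that every length-$\ell$ string $T$ that the block can produce satisfies
\begin{equation}
\label{eq:spread}
  P_\ell(T)\ge(2\ell)^{-\ell}\,.
\end{equation}
In the YES case, each sequence of $\ell$ cells of the block has probability $(4r)^{-\ell}$. This
proves \eqref{eq:spread} if $\ell\ge2r$. If $\ell<2r$, divide the block into $2r$ pairs of adjacent
cells. Choose any $\ell$ pairs, and put the $j$-th sample in the cell of parity $T_j$ of the $j$-th
chosen pair. This gives $\binom{2r}\ell\ge(2r/\ell)^\ell$ sequences with subtrace $T$, which again
proves \eqref{eq:spread}.

By \eqref{eq:spread}, $\chi^2(Q_\ell\|P_\ell)\le(2\ell)^\ell\|Q_\ell-P_\ell\|_1^2$. Using
\eqref{eq:l1}, $\ell^\ell\le e^\ell\,\ell!$, and $18e\rho<1/2$, we conclude that
\[
  \chi^2(Q\|P)=\sum_{\ell\ge1}\frac{e^{-\rho}\rho^\ell}{\ell!}\,\chi^2(Q_\ell\|P_\ell)
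  \le\frac{\delta^4}{r^4}\sum_{\ell\ge1}(18e\rho)^\ell\le\frac{\delta^4}{r^4}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose a tester uses $k$ samples. Clearly $k\ge1$; let $m:=4k$. Let $D$ be the $\chi^2$-divergence
of the NO trace from the YES trace. By Fact~\ref{fact:poisson}, $D\ge4\cdot10^{-4}$, so
$\ln(1+D)=\Omega(1)$. We bound $\ln(1+D)$ from above in two ways.

\textbf{The term $\sqrt n/\epsilon^2$.}
This is the usual calculation for the standard model \cite{Pan08}. Reveal all the counts, and put
$\lambda:=m/N$. A domino with sign $\sigma$ has likelihood ratio
$\bm L_\sigma=(1+\sigma\delta)^{\bm x}(1-\sigma\delta)^{\bm y}$, where the counts $\bm x,\bm y$ of its
odd cells are independent $\Poi(\lambda)$ variables in the YES case. From
$\Ex{v^{\bm x}}=e^{\lambda(v-1)}$ we get
$\Ex{\bm L_\sigma\bm L_{\sigma'}}=e^{2\lambda\delta^2\sigma\sigma'}$. Averaging over $\sigma$ and
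$\sigma'$, each domino has $1+\chi^2=\cosh(2\lambda\delta^2)\le e^{2\lambda^2\delta^4}$. Thus
$\ln(1+D)\le2h\lambda^2\delta^4=O(\epsilon^4m^2/n)$, and $m=\Omega(\sqrt n/\epsilon^2)$.

\textbf{The term $(n/\epsilon)^{4/5}$.}
Let $b:=200m$. If $b>h$ then $m=\Omega(n)$, and the previous bound gives
\[
  m=m^{3/5}m^{2/5}=\Omega\left(n^{3/5}(\sqrt n/\epsilon^2)^{2/5}\right)
  =\Omega\left((n/\epsilon)^{4/5}\right).
\]
Otherwise, split the dominoes into $b$ consecutive blocks, each containing between $h/(2b)$ and
$2h/b$ dominoes. Each block expects at most $2m/b=1/100$ samples, and the blocks are independent. By
Lemma~\ref{lem:block},
\[
  \ln(1+D)\le b\,\delta^4\left(\frac{2b}h\right)^4=O\left(\frac{\epsilon^4m^5}{n^4}\right),
\]
so again $m=\Omega((n/\epsilon)^{4/5})$.
\end{proof}

\begin{remark}
\label{rem:large}
Without the promise on even cells, the lower bound extends to every constant $\epsilon<1$. Fix
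$w\ge2$, let $n\ge w^2$, and use $h=\lfloor n/w\rfloor$ dominoes of $2w$ cells each. A NO domino
divides its mass equally between its cells $1$ and $2$ with probability $(w+1)/(2w)$, and between its
cells $2$ and $3$ otherwise. The distance from $\mu$ is at least $(1-1/w)^2$. In both cases one
sample gives a fair bit, while two samples give $11$, $00$, and $10$ with probabilities $1/4$, $1/4$,
and $(w+1)/(4w)$. So Lemma~\ref{lem:domino} holds with $\delta=1$. Lemma~\ref{lem:block} follows as
before, with $wr$ pairs in place of $2r$, and the same division into blocks gives
$m=\Omega(h^{4/5})$.
\end{remark}

\section{Removing the Last Logarithm}
\label{sec:sharp}

The proof of Theorem~\ref{thm:main} is complete. To obtain Theorem~\ref{thm:main-sharp}, we replace
the coupon-collector argument with the following result. It does not use the standard uniformity
tester.

\begin{theorem}
\label{thm:sharp}
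For all $n\ge1$ and $0<\epsilon<1$, there is a tester using $O(N+\sqrt N/\epsilon^2)$ samples. When
$N\epsilon^4<11^5$, this is $O(\sqrt N/\epsilon^2)$.
\end{theorem}

With many samples per cell, almost every cell is occupied and $\bm R$ says little. So we thin the
trace to about one sample per cell, and average over the thinning to reduce the variance.

\subsection{The Averaged Statistic}

Take a Poissonized trace $\bm T$ with parameter $m\ge N$, and let $\theta:=N/m$. Keep each symbol
independently with probability $\theta$. Let $\bm W$ be the expected value of $\alt$ on the thinned
string, given $\bm T$. The tester can compute $\bm W$ from $\bm T$. The thinned string is a
Poissonized trace with parameter $N$, so Lemmas~\ref{lem:mean} and~\ref{lem:separation} apply to
$\Ex{\bm W}$ with $a=1$. In this section we put $\nu_i:=N\pi_i$ and $\Delta:=\sum_ig_1(\nu_i)$.

For $z\in[0,1]^N$, make each cell $j$ empty independently with probability $z_j$. Let $G_i(z)$ be the
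probability that cell $i$ is empty, some cell is occupied, and the nearest occupied cells on both
sides of $i$ have the opposite parity to $i$. Let $s:=1/e$ and $\gamma:=G_i(s,\dotsc,s)$, which does
not depend on $i$. Our statistic is
\[
  \bm Y:=\bm W-2\theta\gamma\,(|\bm T|-m)\,.
\]
It has the same mean as $\bm W$. The second term cancels the fluctuation caused by the random sample
size.

\subsection{Concentration of the Averaged Statistic}

\begin{proposition}
\label{prop:lipschitz}
For every $z\in[0,1]^N$, we have $\sum_i(G_i(z)-\gamma)^2\le5\sum_i(z_i-s)^2$.
\end{proposition}
\begin{proof}
Couple the configurations for $z$ and for $(s,\dotsc,s)$, independently across cells, so that they
disagree at cell $j$ with probability $|z_j-s|$. In the second configuration, walk in each direction
from $i$, starting with $i$ itself, until reaching an occupied cell or visiting every cell. If the
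configurations agree on all visited cells, the event defining $G_i$ holds in both or in neither. For
$|d|<N$, a walk reaches offset $d$ with probability $s^{|d|}$, independently of what happens at cell
$i+d$. By the union bound,
\[
  |G_i(z)-\gamma|\le\sum_{|d|<N}s^{|d|}\,|z_{i+d}-s|\,.
\]
Take $\ell_2$ norms over $i$ and apply the triangle inequality. The claim follows because
$\left(\frac{1+s}{1-s}\right)^2<5$.
\end{proof}

\begin{lemma}
\label{lem:variance-sharp}
For every $\pi$, we have $\Var{\bm Y}=O(\theta^2N+\theta\Delta)$.
\end{lemma}
\begin{proof}
Given the counts $\bm A$, the cells are empty after thinning independently, with probabilities
$\bm Z_j:=(1-\theta)^{\bm A_j}$. An extra sample in cell $i$ survives with probability $\theta$. It
then raises $\alt$ by $2$ on the event defining $G_i$, and has no effect otherwise. So it changes
$\bm Y$ by exactly $2\theta(G_i(\bm Z)-\gamma)$. By Fact~\ref{fact:poincare},
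\[
  \Var{\bm Y}\le4\theta\sum_i\nu_i\,\Ex{(G_i(\bm Z)-\gamma)^2}
  \le4\theta\sum_i\Big(10\,\Ex{(\bm Z_i-s)^2}+(\nu_i-2)_+\Big)\,.
\]
The second step uses $\nu_i\le2+(\nu_i-2)_+$, the bound $|G_i-\gamma|\le1$, and
Proposition~\ref{prop:lipschitz}.

We have $\Ex{\bm Z_i}=e^{-\nu_i}$. An extra sample changes $\bm Z_i$ by at most $\theta$, so
Fact~\ref{fact:poincare} also gives $\Var{\bm Z_i}\le\theta^2m\pi_i=\theta\nu_i$. Since
$\sum_i\nu_i=N$,
\[
  \Var{\bm Y}\le40\,\theta^2N+4\theta\sum_i\psi(\nu_i)\,,
  \qquad\text{where }\psi(x):=10(e^{-x}-e^{-1})^2+(x-2)_+\,.
\]
It remains to check that $\psi/g_1$ is bounded on $[0,\infty)\setminus\{1\}$. It is continuous there,
since $g_1>0$. Near $1$ it is bounded because $\psi(x)=O((x-1)^2)$ and $g_1''(1)>0$. As $x\to\infty$
it tends to $1/\phi'(1)$. Hence $\sum_i\psi(\nu_i)=O(\Delta)$.
\end{proof}

\subsection{Correctness of the Tester}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
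Let $m:=N+C\sqrt N/\epsilon^2$, and accept if and only if $\bm Y>\beta_N-N\epsilon^2/72$.

\textbf{Completeness.} If $\pi=\mu$, then $\Ex{\bm Y}=\beta_N$ and $\Delta=0$. By
Lemma~\ref{lem:variance-sharp} and Chebyshev's inequality, the tester rejects with probability
$O(\theta^2N/(N\epsilon^2)^2)=O(N/(m^2\epsilon^4))$.

\textbf{Soundness.} If $\pi$ is $\epsilon$-far, Lemma~\ref{lem:separation} gives
$\Delta\ge N\epsilon^2/18$ and $\Ex{\bm Y}\le\beta_N-\Delta/2$. So the mean is at least $\Delta/4$
below the threshold, and the tester accepts with probability
\[
  O\left(\frac{\theta^2N}{\Delta^2}+\frac\theta\Delta\right)
  =O\left(\frac N{m^2\epsilon^4}+\frac1{m\epsilon^2}\right).
\]
Both errors are at most $1/10$ when $C$ is a large enough absolute constant, and
Fact~\ref{fact:poisson} finishes the proof.
\end{proof}

Together with the first case of Theorem~\ref{thm:upper} and with Theorem~\ref{thm:lower}, this proves
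Theorem~\ref{thm:main-sharp}.

\end{document}
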